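\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{para}[equation]{}

\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\frsw}{\mathfrak{sw}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of N\'emethi's formulae for the\\
Seiberg--Witten invariants of plumbed 3--manifolds}
\author{Claude}
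\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a rational homology sphere given by a connected negative definite
plumbing graph. N\'emethi expressed its Seiberg--Witten invariant through the
counting function of the zeta function of the graph, and also as the normalized
Euler characteristic of the lattice cohomology. We deduce both formulae from one
cancellation among weighted cubes and one Laurent expansion. The
Reidemeister--Turaev torsion and the Casson--Walker invariant appear directly as
the Fourier coefficients of the cube count, so the surgery theorem of Braun and
N\'emethi is not needed.
\end{abstract}

\section{Introduction}

Fix a negative definite plumbing tree $\Gamma$ of 2--spheres, with vertex set
$\cV$, and let $M$ be the boundary of the plumbed 4--manifold $\widetilde X$.
The spheres $E_v$ form a basis of the lattice $L=H_2(\widetilde X,\Z)$. The dual
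lattice $L'\supset L$ has the basis $E_v^*$ determined by $(E_v^*,E_v)=-1$ and
$(E_v^*,E_u)=0$ for $u\ne v$. The finite group $H=L'/L$ acts on
$\mathrm{Spin}^c(M)$; we denote the action by $*$. Let $K\in L'$ be the canonical
class, $(K,E_v)=-E_v^2-2$, and let $\sigma_{can}$ be the restriction to $M$ of the
$spin^c$--structure of $\widetilde X$ with first Chern class $-K$. With
$\delta_v$ the valency of $v$, define integers $p_y$ by the expansion at the
origin
$$Z(\bt)=\prod_{v\in\cV}(1-\bt^{E_v^*})^{\delta_v-2}=\sum_{y\in L'}p_y\,\bt^{y}.$$

This note gives a short proof of the two main results of N\'emethi's article
\cite{N}.

\begin{thmA}
Let $x\in L'$, and suppose that for every $v$ the $E_v^*$--coordinate of $x$ is
at least $-E_v^2-2$. Then
$$\sum_{l\in L,\ l\not\geq 0}p_{x+l}
=-\frac{(K+2x)^2+|\cV|}{8}-\frsw_{[-x]*\sigma_{can}}(M).$$
\end{thmA}

This contains the statement of \cite{N}, where the lower bound is $-E_v^2-1$. The
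second result concerns the normalized Euler characteristic of the lattice
cohomology, recalled in (\ref{ss:cubes}).

\begin{thmB}
For every $\sigma\in\mathrm{Spin}^c(M)$ one has
$eu(\bH^*(\Gamma,\sigma))=-\frsw_\sigma(M)$.
\end{thmB}

The proof in \cite{N} has three stages. First, the constant term in Theorem A is
identified with $eu$, by means of computation sequences and the lattice cohomology
of rectangles. Next, a separate argument, involving blow-ups and periodic
constants, describes how this term changes when an end--vertex $u$ is deleted.
Finally, this recursion is matched with the surgery formula for $\frsw$, which is
the main theorem of Braun and N\'emethi \cite{BN}. Much of the difficulty lies in
that theorem. Its proof starts from the expression of $\frsw$ by the torsion and
the Casson--Walker invariant, and compares the torsions of $\Gamma$ and
$\Gamma\setminus u$ using pseudo-characters, partial fractions and identities
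between graph determinants. Later, L\'aszl\'o and Szil\'agyi \cite{LSz} treated the
quasipolynomiality and the recursion by Jeffrey--Kirwan residues, and L\'aszl\'o,
Nagy and N\'emethi \cite{LNN} extended the recursion to arbitrary sets of vertices.

Our proof has two steps. The first is Proposition~\ref{prop:cut}, an identity
between finite sums over cubes with truncated weights. Two special cases of it
replace the first two stages above. The second step, Proposition~\ref{prop:pole},
replaces the surgery theorem. We regard the constant term as a function on $H$,
and read off its Fourier coefficient at a character $\rho$ from one residue. The
point is to choose the vertex $u$ \emph{after} the character. If
$\rho(E_u^*)\neq1$, then the contribution of $\Gamma\setminus u$ averages to zero,
and the residue is exactly the known expression for the torsion of $M$. Thus
torsions of different manifolds are never compared. The trivial character gives
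the Casson--Walker invariant.

About $\frsw$ we use only the formulae recalled in (\ref{ss:sw}), which are also
the starting point of \cite{BN}. Several ingredients are due to others, although
we prove them here. Lemma~\ref{lem:coef}, and the induction proving it, come from
\cite[Theorem 2.3.10]{N}. Lemma~\ref{lem:box} is a numerical form of the
retractions in \cite[3.2.4]{NLC} and \cite[2.3.5]{N}. The computation
(\ref{eq:Lrec}) is taken from \cite[\S5]{BN}. Moreover,
Proposition~\ref{prop:cut} is a version for cubes of the recursions in
\cite{N,LNN}; compare also the relative lattice cohomology of \cite{NES}. For
Seifert manifolds, Laurent expansions were used to compute $\frsw$ in \cite{NN2}
and \cite[\S11]{NOSZ}.

\section{Notations and preliminary results}

\subsection{The lattice}

Put $e_v=E_v^2$, $d=|H|$, and $E_J=\sum_{v\in J}E_v$ for $J\subset\cV$. Each
$y\in L'$ has two sets of coordinates, $y=\sum_vy_vE_v=\sum_va_v(y)E_v^*$. They
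are related by
\begin{equation}\label{eq:a}
a_v(y)=-(y,E_v)=-e_vy_v-\sum_{j\text{ adjacent to }v}y_j.
\end{equation}
We write $y\geq x$ if $y_v\geq x_v$ for all $v$. Functions on $H$ are also
regarded as functions on $L'$. Pairing with each $E_v$ shows that
\begin{equation}\label{eq:K}
-K=E_\cV+\sum_v(\delta_v-2)E_v^*.
\end{equation}

The series $Z(\bt)$ is supported on the Lipman cone
$\cS'=\{y\in L':a_v(y)\geq0\text{ for all }v\}$. As $\Gamma$ is connected and
negative definite, all $E$--coordinates of each $E_v^*$ are positive. Hence, for
fixed $x$, only finitely many $y\in\cS'$ satisfy $y\not\geq x$. The hypothesis of
Theorem A says that $x\in-K+\cS'$. Every class in $H$ has such a representative.

\subsection{Weighted cubes}\label{ss:cubes}

Define the weight of $y\in L'$ by $w(y)=-\big((K+2y)^2+|\cV|\big)/8$. Then
\begin{equation}\label{eq:step}
w(y+E_v)-w(y)=a_v(y)+1.
\end{equation}
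For $I\subset\cV$, the cube $(y,I)$ has the vertices $y+E_J$, $J\subset I$. Its
weight $w(y,I)$ is the largest weight of a vertex. Write $r_+=\max(r,0)$. For
$N\in\R$ and a subset $A$ of a class $x+L$, set
\begin{equation}\label{eq:EN}
\cE_N(A)=-N+\sum_{(y,I)\subset A}(-1)^{|I|}\big(N-w(y,I)\big)_+ ,
\end{equation}
the sum being over the cubes with all vertices in $A$. By definiteness, only
finitely many terms are nonzero. If $\cE_N(x+L)$ is independent of $N$ for
$N\gg0$, we denote its value by $\ep(x)$. We will see in (\ref{ss:cut}) that this
is the case. These definitions make sense for disconnected graphs too, and for the
empty graph, where $\ep=0$.

The following facts are needed only for Theorem B. Let $n_0$ be the minimum of $w$
on $x+L$. For $n\in n_0+\Z_{\geq0}$, let $S_n\subset L\otimes\R$ be the union of
the solid cubes of $x+L$ of weight at most $n$. The reduced lattice cohomology
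$\bH^q_{red}(\Gamma,[k])$ of the class $[k]=K+2x+2L$ is
$\bigoplus_n\widetilde H^q(S_n,\Z)$, and it has finite rank
\cite[3.1.12, 3.2.4]{NLC}. Hence the normalized Euler characteristic is
\begin{equation}\label{eq:eu}
eu(\bH^*(\Gamma,[k])):=-n_0+\sum_q(-1)^q\rank\bH^q_{red}(\Gamma,[k])
=-n_0+\sum_n\big(\chi(S_n)-1\big).
\end{equation}
The module $\bH^*(\Gamma,\sigma)$ is the one for which $[k]$ consists of the Chern
classes of the extensions of $\sigma$ to $\widetilde X$.

\begin{lemma}\label{lem:coef}
(a) If $a_v(y)<0$, then $w(y,I\cup v)=w(y,I)$ for all $I\subset\cV$.

(b) For every $y\in L'$ one has $p_y=\sum_{I\subset\cV}(-1)^{|I|+1}w(y,I)$.
\end{lemma}

\begin{proof}
Put $a_v=a_v(y)$. By (\ref{eq:step}), $w(y,I)=w(y)+\mu_a(I)$, where
$$\mu_a(I)=\max_{J\subset I}\Big(\sum_{v\in J}(a_v+1)
-\#\{\text{edges with both ends in }J\}\Big).$$
If $a_v<0$, then adding $v$ to $J$ cannot increase the bracket. This proves (a).

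For (b) we show, for all $a\in\Z^\cV$, that
$q_\Gamma(a)=\sum_I(-1)^{|I|+1}\mu_a(I)$ is the coefficient of
$\prod_vz_v^{a_v}$ in $\prod_v(1-z_v)^{\delta_v-2}$. For one vertex both numbers
are $(a+1)_+$. Otherwise let $u$ be an end--vertex, with neighbour $u'$. If
$a_u<0$, both numbers vanish, the first by (a). If $a_u\geq0$, then adding $u$ to
$J$ cannot decrease the bracket. So $\mu_a(I\cup u)=a_u+1+\mu_{a'}(I)$ for
$u\notin I$, where $a'$ is obtained from $a$ by lowering $a_{u'}$ by one. Hence
$q_\Gamma(a)=q_{\Gamma\setminus u}(a)-q_{\Gamma\setminus u}(a')$. The coefficients
obey the same recursion, because attaching $u$ multiplies the product by
$(1-z_{u'})/(1-z_u)$.
\end{proof}

For $\alpha\leq\beta$ in $x+L$, consider the rectangle
$B(\alpha,\beta)=\{y\in x+L:\alpha\leq y\leq\beta\}$.

\begin{lemma}\label{lem:box}
If $x\in-K+\cS'$ and $\alpha\leq x\leq\beta$, then
$\cE_N(B(\alpha,\beta))=\cE_N(B(\alpha,x))$ for all $N$.
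\end{lemma}

\begin{proof}
Suppose $\beta\neq x$. As $(\beta-x)^2<0$, there is a vertex $v$ with
$\beta_v>x_v$ and $a_v(\beta-x)\geq1$. If $y$ lies on the face $y_v=\beta_v$ of
$B(\alpha,\beta)$, then $a_v(y)\geq a_v(\beta)\geq-e_v-1$ by (\ref{eq:a}). Thus
$$w(y)-w(y-E_v)=a_v(y)+e_v+1\geq0.$$
So each cube $(y,I)$ of this face has the same weight as $(y-E_v,I\cup v)$, and
their terms in (\ref{eq:EN}) cancel. The remaining cubes are those of
$B(\alpha,\beta-E_v)$. Repeat until $\beta=x$.
\end{proof}

\subsection{The Seiberg--Witten invariant}\label{ss:sw}

We use the sign conventions of \cite{BN,N}. By Nicolaescu's theorem
\cite[Theorem 2.4]{Nico},
\begin{equation}\label{eq:sw}
\frsw_\sigma(M)=\lambda(M)/d-\cT_\sigma(M).
\end{equation}
Here $\lambda$ is the Casson--Walker invariant, normalized as in \cite{Lescop},
and $\cT_\sigma(M)$ is the coefficient of the neutral element of $H$ in the
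Reidemeister--Turaev torsion. The first term is given by Ratiu's formula, which
also follows from \cite{Lescop} (see \cite[\S5]{NN1}):
\begin{equation}\label{eq:CW}
-24\,\lambda(M)/d=\Lambda(\Gamma):=3|\cV|+\sum_vE_v^2+\sum_v(2-\delta_v)(E_v^*)^2.
\end{equation}
For a character $\rho$ of $H$ and a vertex $u$, put
$$Z_{\rho,u}(t)=\sum_y\rho(y)\,p_y\,t^{y_u}
=\prod_v\big(1-\rho(E_v^*)\,t^{m_v}\big)^{\delta_v-2}\qquad(0<t<1),$$
where $m_v=-(E_v^*,E_u^*)>0$ is the $E_u$--coordinate of $E_v^*$. For each
$\rho\neq1$ choose a vertex $u(\rho)$ with $\rho(E^*_{u(\rho)})\neq1$. The formula
of N\'emethi and Nicolaescu \cite[3.8, 5.7]{NN1} for the second term is
\begin{equation}\label{eq:T}
\cT_{[-x]*\sigma_{can}}(M)
=\frac1d\sum_{\rho\neq1}\rho(x)^{-1}\lim_{t\to1}Z_{\rho,u(\rho)}(t).
\end{equation}
These three formulae are collected in \cite[3.2, 3.4]{BN}. The dual basis used
there is $\{-E_v^*\}$, which accounts for the sign in $[-x]$.

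\section{The proofs of Theorems A and B}

\subsection{Counting functions as sums over cubes}\label{ss:cut}

For a nonempty $U\subset\cV$, let $Q_U(x)$ be the sum of the coefficients $p_y$
over those $y\in x+L$ which have $y_v<x_v$ for some $v\in U$. Thus $Q_\cV(x)$ is
the sum in Theorem A. Let $L(\Gamma\setminus U)\subset L$ be spanned by the $E_v$
with $v\notin U$.

\begin{proposition}\label{prop:cut}
If $x\in-K+\cS'$, then for all sufficiently large $N$
$$Q_U(x)=\cE_N(x+L)-\cE_N\big(x+L(\Gamma\setminus U)\big).$$
\end{proposition}

\begin{proof}
Let $A=\{y\in x+L:y_v\geq x_v\text{ for all }v\in U\}$. A cube $(y,I)$ lies in $A$
exactly when $y\in A$. Therefore
$$\cE_N(x+L)-\cE_N(A)
=\sum_{y\in(x+L)\setminus A}\ \sum_{I\subset\cV}(-1)^{|I|}\big(N-w(y,I)\big)_+.$$
If $y\notin\cS'$, the inner sum is $0=p_y$ for every $N$, by
Lemma~\ref{lem:coef}(a). Only finitely many other $y$ occur. For large $N$ the
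truncation does not affect them, and the inner sum is again $p_y$, by
Lemma~\ref{lem:coef}(b) and $\sum_I(-1)^{|I|}=0$. So the right hand side is
$Q_U(x)$.

Now fix $N$. Only finitely many cubes contribute to (\ref{eq:EN}), so we may
replace $A$ and $x+L(\Gamma\setminus U)$ by their intersections with one large
rectangle containing $x$. These intersections are rectangles containing $x$, and
they have the same lower corner $\alpha$. By Lemma~\ref{lem:box}, both $\cE_N(A)$
and $\cE_N(x+L(\Gamma\setminus U))$ equal $\cE_N(B(\alpha,x))$.
\end{proof}

\begin{para}{\bf The case $U=\cV$.}
For large $N$ we have $\cE_N(\{x\})=-w(x)$. Hence $\ep$ is well defined on all of
$H$, and
\begin{equation}\label{eq:all}
Q_\cV(x)=w(x)+\ep(x)\qquad(x\in-K+\cS').
\end{equation}
For Theorem A it remains to show that $\ep(x)=-\frsw_{[-x]*\sigma_{can}}(M)$.
\end{para}

\begin{para}{\bf The case $U=\{u\}$.}
Let $u$ be any vertex, and let $m_v$ be as in (\ref{ss:sw}). We mark by a
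subscript $0$ the objects attached to $\Gamma_0=\Gamma\setminus u$, which may be
disconnected or empty. The orthogonal projection onto $L_0\otimes\Q$ is
$Ry=y-(y_u/m_u)E_u^*$. It kills $E_u^*$, sends the other $E_v^*$ to the dual basis
$E^*_{v,0}$ of $L_0'$, and sends $K$ to $K_0$. In particular it maps $-K+\cS'$
onto $-K_0+\cS_0'$. Since $(E_u^*)^2=-m_u$,
\begin{equation}\label{eq:pyth}
y^2=(Ry)^2-y_u^2/m_u.
\end{equation}
Put $\xi(x)=x_u+K_u/2$. The map $R$ identifies the cubes of $x+L_0$ with those of
$Rx+L_0$. By (\ref{eq:pyth}), applied to $K+2y$, the difference $w(y)-w_0(Ry)$ has
the constant value $c=\xi(x)^2/(2m_u)-1/8$ on $x+L_0$. Hence $\cE_N(x+L_0)+c$
equals $\cE_{N-c}(Rx+L_0)$, computed in $\Gamma_0$. Now
Proposition~\ref{prop:cut} shows that $\ep_0$ is well defined on $H_0$, and that
for $x\in-K+\cS'$
\begin{equation}\label{eq:one}
Q_u(x)=\frac{\xi(x)^2}{2m_u}+g(x),\qquad\text{where}\quad
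g(x)=\ep(x)-\ep_0(Rx)-\frac18 .
\end{equation}
\end{para}

\subsection{The Laurent expansion}

We keep the vertex $u$ fixed. If a function $f$ on $L'$ factors through a finite
quotient group, we write $\av f$ for its mean value.

\begin{proposition}\label{prop:pole}
For every character $\rho$ of $H$ one has, as $s\to0^+$,
$$\Phi_\rho(s):=\frac{e^{-sK_u/2}\,Z_{\rho,u}(e^{-s})}{d\,(e^s-1)}
=\frac{\av\rho}{m_us^3}+\frac{\av{\rho g}}{s}+O(1).$$
\end{proposition}

\begin{proof}
The functions $Q_u$, $\xi$, $g$ and $\rho$ descend to the rank one group
$G=L'/L_0$, and $Q_u$ vanishes outside $G_+=\{x\in G:x_u>0\}$. A coefficient $p_y$
occurs in $Q_u(x)$ exactly when $x=y+nE_u$ in $G$ for some $n\geq1$. Summing over
$n$ gives
\begin{equation}\label{eq:gen}
\Phi_\rho(s)=\frac1d\sum_{x\in G_+}\rho(x)\,Q_u(x)\,e^{-s\xi(x)}.
\end{equation}

Formula (\ref{eq:one}) holds for all but finitely many $x\in G_+$. Indeed, the
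group $G/\Z E_u^*\cong H_0$ is finite, each of its elements has a representative
$x\in-K+\cS'$, and then $x+nE_u^*\in-K+\cS'$ for all $n\geq0$. So we may
substitute (\ref{eq:one}) into (\ref{eq:gen}), with an error $O(1)$.

Let $f$ be a function on $G$ with period $kE_u$, $k\geq1$. As $G/\Z E_u=H$, the
set $G_+$ consists of $kd$ progressions with difference $kE_u$. Summing the
geometric series along each of them gives the first of the formulae
$$\frac1d\sum_{G_+}f\,e^{-s\xi}=\frac{\av f}{s}+\cdots,\qquad\quad
\frac1d\sum_{G_+}f\,\xi^2e^{-s\xi}=\frac{2\av f}{s^3}+\cdots,$$
where the dots stand for functions holomorphic at $s=0$. The second follows by
differentiating twice. Apply the first to $f=\rho g$ and the second to $f=\rho$.
\end{proof}

\subsection{The identification of $-\ep$ with the Seiberg--Witten invariant}

We compute the Fourier coefficients $\av{\rho\ep}$ of $\ep$.

\begin{para}{\bf Nontrivial characters.}
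Given $\rho\neq1$, take $u=u(\rho)$. Translation by $E_u^*$ fixes the function
$\ep_0\circ R$ and multiplies $\rho$ by $\rho(E_u^*)\neq1$. Hence
$\av{\rho\cdot(\ep_0\circ R)}=0$. Also $\av\rho=0$, so
$\av{\rho g}=\av{\rho\ep}$. Proposition~\ref{prop:pole} gives
\begin{equation}\label{eq:nontriv}
\av{\rho\ep}=\lim_{s\to0^+}s\,\Phi_\rho(s)=\frac1d\lim_{t\to1}Z_{\rho,u(\rho)}(t).
\end{equation}
\end{para}

\begin{para}{\bf The trivial character.}
We prove by induction on $|\cV|$ that
\begin{equation}\label{eq:triv}
\av\ep=\Lambda(\Gamma)/24 .
\end{equation}
Both sides are zero for the empty graph. Choose $u$ with $\delta_u\leq1$, so that
$\Gamma_0$ is connected or empty, and put $b=\sum_v(\delta_v-2)m_v^2-1$. By
(\ref{eq:K}) and $\sum_v(\delta_v-2)=-2$,
$$\Phi_1(s)=\frac{\prod_v\big(2\sinh(m_vs/2)\big)^{\delta_v-2}}{2d\,\sinh(s/2)}
=\frac{C}{s^3}\Big(1+\frac{b}{24}\,s^2+O(s^4)\Big)$$
for some constant $C$. Comparing with Proposition~\ref{prop:pole}, we find first
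$C=1/m_u$ and then $\av g=b/(24m_u)$. That is,
$$24\av\ep-24\av{\ep_0}=3+b/m_u.$$
On the other hand, apply (\ref{eq:pyth}) to every square in (\ref{eq:CW}). If $u$
has a neighbour $u'$, then $RE_u=-E^*_{u',0}$, and the term $(RE_u)^2$ accounts
for the lower valency of $u'$ in $\Gamma_0$. If $u$ has no neighbour, then $R=0$.
In both cases
\begin{equation}\label{eq:Lrec}
\Lambda(\Gamma)-\Lambda(\Gamma_0)
=3-\frac1{m_u}\Big(1+\sum_v(2-\delta_v)m_v^2\Big)=3+b/m_u.
\end{equation}
This proves (\ref{eq:triv}).
\end{para}

\begin{para}{\bf The proof of Theorem A.}
By Fourier inversion, $\ep(x)=\sum_\rho\rho(x)^{-1}\av{\rho\ep}$. Insert
(\ref{eq:nontriv}) and (\ref{eq:triv}), and compare with (\ref{eq:T}),
(\ref{eq:CW}) and (\ref{eq:sw}). We obtain
\begin{equation}\label{eq:final}
\ep(x)=-\lambda(M)/d+\cT_{[-x]*\sigma_{can}}(M)=-\frsw_{[-x]*\sigma_{can}}(M).
\end{equation}
Together with (\ref{eq:all}), this is Theorem A.\qed
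\end{para}

\begin{para}{\bf The proof of Theorem B.}
Write $\sigma=[-x]*\sigma_{can}$. In the notation of (\ref{ss:cubes}), take
$N\in n_0+\Z_{>0}$. A cube $(y,I)$ of $x+L$ lies in exactly $(N-w(y,I))_+$ of the
$N-n_0$ spaces $S_n$ with $n<N$. Hence
$$\cE_N(x+L)=-N+\sum_{n<N}\chi(S_n)=-n_0+\sum_{n<N}\big(\chi(S_n)-1\big).$$
For large $N$, by (\ref{eq:eu}), this says that
$\ep(x)=eu(\bH^*(\Gamma,[K+2x]))$. The class attached to $\sigma$ is $[-K-2x]$. It
has the same $eu$, because $y\mapsto-K-y$ preserves cubes and weights. Now
(\ref{eq:final}) gives Theorem B.\qed
\end{para}

\begin{thebibliography}{99}

\bibitem{BN} G. Braun and A. N\'emethi, Surgery formula for Seiberg--Witten
invariants of negative definite plumbed 3--manifolds,
\emph{J. Reine Angew. Math.} 638 (2010), 189--208; arXiv:0704.3145.

\bibitem{LNN} T. L\'aszl\'o, J. Nagy and A. N\'emethi, Surgery formulae for the
Seiberg--Witten invariant of plumbed 3--manifolds, arXiv:1702.06692.

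\bibitem{LSz} T. L\'aszl\'o and Zs. Szil\'agyi, On Poincar\'e series associated
with links of normal surface singularities, arXiv:1503.09012.

\bibitem{Lescop} C. Lescop, \emph{Global surgery formula for the Casson--Walker
invariant}, Ann. of Math. Studies 140, Princeton Univ. Press, 1996.

\bibitem{NOSZ} A. N\'emethi, On the Ozsv\'ath--Szab\'o invariant of negative
definite plumbed 3--manifolds, \emph{Geom. Topol.} 9 (2005), 991--1042.

\bibitem{NLC} A. N\'emethi, Lattice cohomology of normal surface singularities,
\emph{Publ. Res. Inst. Math. Sci.} 44 (2008), 507--543; arXiv:0709.0841.

\bibitem{NES} A. N\'emethi, Two exact sequences for lattice cohomology,
arXiv:1001.0640.

\bibitem{N} A. N\'emethi, The Seiberg--Witten invariants of negative definite
plumbed 3--manifolds, \emph{J. Eur. Math. Soc.} 13 (2011), 959--974;
arXiv:1003.1254.

\bibitem{NN1} A. N\'emethi and L. I. Nicolaescu, Seiberg--Witten invariants and
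surface singularities, \emph{Geom. Topol.} 6 (2002), 269--328.

\bibitem{NN2} A. N\'emethi and L. I. Nicolaescu, Seiberg--Witten invariants and
surface singularities II: singularities with good $\mathbb{C}^*$--action,
\emph{J. London Math. Soc.} (2) 69 (2004), 593--607.

\bibitem{Nico} L. I. Nicolaescu, Seiberg--Witten invariants of rational homology
3--spheres, \emph{Commun. Contemp. Math.} 6 (2004), 833--866.

\end{thebibliography}

\end{document}
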